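\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{\bf The Polynomial Structure and the General Form of Locally Variational Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A locally variational system of order $r$ in $n$ independent variables is known to depend on its derivatives of order $r$ through hyper-Jacobians. We prove that it is a polynomial in all the derivatives of order greater than $r/2$, of degree at most $\binom{n+h-1}{h}+h-1$, where $h=\lceil r/2\rceil$. This degree is optimal for all $n$ when $r$ is odd, and for all $r$ when $n\le2$. For $n=2$ we obtain the general expression of a locally variational system of any order. For odd orders, and for all scalar equations, it is an explicit formula with finitely many arbitrary functions. We show that for $n\ge11$ scalar equations of fourth order admit no formula of this kind.
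\end{abstract}

\section{Introduction}

The Helmholtz-Sonin equations decide whether a system $T=(T_\sigma)$ of order $r$, with $n$ independent and $m$ dependent variables, comes locally from a Lagrangian. Solving them at a prescribed order is harder, because the Euler-Lagrange operator usually doubles the order. The basic structure theorem goes back to Anderson and Duchamp \cite{AD} and Anderson \cite[Ch.~4]{An}, and was derived from the variational sequence by Grigore \cite[Sect.~8]{Gr}. It states that $T_\sigma$ is a combination of hyper-Jacobians, of degree at most $n$ in the derivatives of order $r$, with coefficients of order $r-1$. As pointed out in \cite{Gr}, these coefficients are not arbitrary, and the general expression of $T$ is left open there.

Throughout the paper $r\ge1$ and
\begin{equation}\label{W}
k=\lfloor r/2\rfloor,\qquad h=\lceil r/2\rceil,\qquad P=\binom{n+h-1}{h},\qquad W=P+h-1 .
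\end{equation}
More is known when $T$ has a Lagrangian of order $h$. For $n=1$ this is always so \cite{An,Kr}. Racsk\'o \cite{Ra} extended this reduction to the derivatives in one chosen direction. Applied in all directions, such a result already forces some polynomial dependence on the derivatives of order greater than $k$; our concern is the exact degree. Saunders \cite{Sa} proved that a Lagrangian of order $h$ whose equations have order less than $2h$ is a polynomial of degree at most $P$ in its highest derivatives. In general, however, no Lagrangian of order $h$ exists, as the Monge-Amp\`ere equation shows. We make no assumption on the order of the Lagrangian.

In Section 2 we express the order of the equations as a condition on certain polynomials, using the symbolic method of \cite{GD,BCO,Ol}. In Section 3 we prove that $T$ is a polynomial of degree at most $W$ in all the derivatives of order greater than $k$. The threshold $k$ is always optimal. For $m$ large enough, the degree $W$ is attained if $r$ is odd, if $r=2$, or if $n\le2$. In Section 4 we solve the problem left open in \cite{Gr} for $n=2$ and all $r$ and $m$. For systems of even order the solution involves a limit, unless $T$ is polynomial. In Section 5 we show that the description by arbitrary functions does not extend to all $n$. Section 6 lists what remains undecided.

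\section{Symbols and Admissible Lagrangians}

We work in an adapted chart $V$ of a fibre bundle, with coordinates $(x^i,y^\sigma)$ ranging over a product of two balls centred at the origin. The associated chart $V^s$ has coordinates $(x^i,y^\sigma_I)$, where $I\in\N^n$ and $|I|\le s$. We write $\partial^I_\sigma=\partial/\partial y^\sigma_I$, and $d=(d_1,\dots,d_n)$ for the formal derivatives. The Euler-Lagrange expressions $E_\sigma(L)=\sum_I(-d)^I\partial^I_\sigma L$ vanish for $L=d_if$. For $\xi\in\R^n$ put $\partial_\sigma(\xi)=\sum_I\xi^I\partial^I_\sigma$. The commutation rule for $\partial^I_\sigma$ and $d_i$ gives
\begin{equation}\label{comm}
\partial_\sigma(\xi)\,d^I=(d+\xi)^I\,\partial_\sigma(\xi).
\end{equation}
We use the following standard result \cite[Sect.~5]{Gr}. The system $T$ is locally variational {\it iff} it satisfies the Helmholtz-Sonin equations
\begin{equation}\label{HS}
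\partial_\nu(\xi)T_\sigma=\sum_I(-d-\xi)^I\partial^I_\sigma T_\nu ,
\end{equation}
and then $T_\sigma=E_\sigma(L)$ for the Tonti-Vainberg Lagrangian
\begin{equation}\label{Tonti}
L=\int_0^1 y^\sigma\,T_\sigma(x,sy^\nu_I)\,ds .
\end{equation}

The {\it $q$-th symbols} of a function $L$ at a point of the jet space are the polynomials $\partial_{\sigma_1}(\xi_1)\cdots\partial_{\sigma_q}(\xi_q)L$ in $\xi_1,\dots,\xi_q\in\R^n$. Conversely, for a polynomial $\phi(\xi_1,\dots,\xi_q)$ we denote by $\phi[y^{\sigma_1},\dots,y^{\sigma_q}]$ the result of replacing each monomial $\prod\xi_a^{I_a}$ by $\prod y^{\sigma_a}_{I_a}$. Multiplying $\phi$ by a component $S_i$ of $S=\sum_a\xi_a$ corresponds to applying $d_i$.

For $a\ne b$, let $\delta_{ab}(\phi)$ be the degree in $\eta$ of $\phi(\dots,\xi_a+\eta,\dots,\xi_b-\eta,\dots)$. Equivalently, it is the degree in $\xi_a$ when $\xi_a+\xi_b$ and the remaining vectors are held fixed. It is additive on products of real polynomials. It does not increase under differentiation or under passage to a homogeneous component. We say that $\phi$ has {\it width} at most $r$ if $\delta_{ab}(\phi)\le r$ for all $a\ne b$.

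A function of finite order is {\it admissible} if its second symbols have width at most $r$ at every point. All its symbols then have this property, since the operators $\partial^I_\sigma$ commute.

\begin{lemma}\label{adm}
(i) If $L$ is admissible, then $d_iL$ is admissible and $E_\sigma(L)$ has order at most $r$.

(ii) If $T$ is locally variational of order at most $r$, then the functions $T_\sigma$ and the Lagrangian (\ref{Tonti}) are admissible.
\end{lemma}

\pf (i) By (\ref{comm}), the symbols of $d_iL$ are obtained from those of $L$ by applying $d_i+S_i$, which does not increase the width. Next, admissibility allows us to write
$$
\partial_\sigma(\xi_1)\partial_\nu(\xi_2)L=\sum_K\sum_{|J|\le r}(\xi_1+\xi_2)^K\xi_2^J\,c_{KJ}.
$$
Then (\ref{comm}) gives
$$
\partial_\nu(\xi)E_\sigma(L)=\sum_I(-d-\xi)^I\partial^I_\sigma\partial_\nu(\xi)L=\sum_K\sum_{|J|\le r}\xi^J(-d)^Kc_{KJ},
$$
which has degree at most $r$ in $\xi$.

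(ii) From (\ref{HS}) and (\ref{comm}) we get
$$
\partial_\tau(\xi_1)\partial_\nu(\xi_2)T_\sigma=\sum_I(-d-\xi_1-\xi_2)^I\,\partial^I_\sigma\,\partial_\tau(\xi_1)T_\nu .
$$
For fixed $\xi_1+\xi_2$ this has degree at most $r$ in $\xi_1$. The second symbols of (\ref{Tonti}) are integrals of linear combinations of first and second symbols of the $T_\sigma$, so they too have width at most $r$. \qed

Admissible Lagrangians can be built with nilpotent parameters. Let $\Lambda=\R\oplus\mathfrak n$ be a finite dimensional commutative algebra, with $\mathfrak n$ a nilpotent ideal. Smooth functions are evaluated on arguments in $\Lambda$ by their finite Taylor expansions around the real parts. Call a $\Lambda$-submodule $U\subset\Lambda[\xi]$ {\it admissible} if $e(\xi_1)e'(\xi_2)$ has width at most $r$ for all $e,e'\in U$. It suffices to check this on generators.

\begin{lemma}\label{chain}
Let $U$ be admissible, $e_1,\dots,e_N\in U$, and let $\mu:\Lambda\to\R$ be linear. For every smooth $\Lambda$-valued function $F$, the Lagrangian $\mu\big(F(x,e_1(d)y^{\sigma_1},\dots,e_N(d)y^{\sigma_N})\big)$ is admissible.
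\end{lemma}

\pf We have $\partial_\nu(\xi)\,e(d)y^\sigma=\delta^\sigma_\nu e(\xi)$. By the chain rule, every second symbol is the image under $\mu$ of a $\Lambda$-linear combination of the products $e_a(\xi_1)e_b(\xi_2)$. \qed

As a first application let $n=2$, $r=2k$, and write $\xi=(t,v)$. Choose $0\le j\le k$ and real numbers $\lambda_1,\dots,\lambda_j$, and put
\begin{equation}\label{X}
\Lambda=\R[\epsilon_1,\dots,\epsilon_j]/(\epsilon_1^2,\dots,\epsilon_j^2),\qquad X_c=v-\lambda_ct+\epsilon_ct^2,\qquad X_C=\prod_{c\in C}X_c .
\end{equation}
The product $X_c(\xi_1)X_c(\xi_2)$ has degree three, and its cubic part vanishes for $\xi_2=-\xi_1$. So it has width at most two, as do its two factors. Therefore the polynomials $\xi^KX_C$, with $|K|\le k-j$ and $C\subset\{1,\dots,j\}$, generate an admissible module. With $K$ and $C$ running over these values, the Lagrangian
\begin{equation}\label{even}
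L=\frac{\partial^j}{\partial\epsilon_1\cdots\partial\epsilon_j}\bigg|_{\epsilon=0}F\big(\epsilon,\,x,\,d^KX_C(d)\,y^\sigma\big)
\end{equation}
is thus admissible for every smooth $F$. For $j=0$ it is the general Lagrangian of order $k$.

\section{The Polynomial Structure}

\subsection{A Combinatorial Lemma}

The next lemma is proved by examining an extremal monomial. Arguments of this type occur in \cite{Sa}, for derivatives of a single order. For $n=1$, Gr\"obner bases of closely related ideals appear in \cite{NS}.

\begin{lemma}\label{key}
Let $p\ge2$, and let $\phi(\xi_1,\dots,\xi_p)$ be homogeneous, of width at most $r$, and not in the ideal ${\cal I}=(S_1,\dots,S_n)$. Then $\deg\phi\le(p-1)k+W$.
\end{lemma}

\pf (i) We start with scalar variables $t_1,\dots,t_p$, whose sum we denote by $s$. To $\alpha\in\N^p$ we attach the {\it keys} $\kappa_c=p\alpha_c-c$. They are distinct integers, and their set determines $\alpha$. We order the monomials $t^\alpha$ by listing the keys decreasingly and comparing the lists lexicographically.

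Let $\alpha^+$ be obtained by adding $1$ to the exponent with the largest key. The map $\alpha\mapsto\alpha^+$ is strictly increasing, and $t^{\alpha^+}$ is the largest monomial of $st^\alpha$. Hence, if $F$ has leading monomial $t^\alpha$, then $sF$ has leading monomial $t^{\alpha^+}$. We call $\alpha$ {\it reduced} if it is not of the form $\gamma^+$.

Fix $a<b$ and put
$$
\rho=\rho_{ab}(\alpha)=\min(2\alpha_a+1,\,2\alpha_b).
$$
This number equals $0,1,2,3,\dots$ when $\min(\kappa_a,\kappa_b)$ takes its successive possible values $-b,-a,p-b,p-a,\dots$. In particular $\rho_{ab}(\alpha^+)=\rho_{ab}(\alpha)$.

The {\it block} of $t^\alpha$ consists of the monomials with the same degree and the same exponents outside $a,b$. The sum $\kappa_a+\kappa_b$ is constant on a block, so larger monomials of the block have smaller $\rho_{ab}$. Thus the monomials of the block not exceeding $t^\alpha$ are exactly those divisible by $M_\alpha=t_a^{\lfloor\rho/2\rfloor}t_b^{\lceil\rho/2\rceil}$. Passing to the component in a block does not increase $\delta_{ab}$, and $\delta_{ab}(M_\alpha)=\rho$. Therefore
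\begin{equation}\label{lead}
\delta_{ab}(F)\ge\rho_{ab}(\alpha)\qquad\hbox{if $F$ has leading monomial $t^\alpha$.}
\end{equation}

For reduced $\alpha$ define
$$
G_\alpha=M_\alpha\,(t_a+t_b)^{\alpha_a+\alpha_b-\rho}\prod_{c\ne a,b}t_c^{\alpha_c},
$$
and extend the definition to all exponents by $G_{\alpha^+}=sG_\alpha$. Then $G_\alpha$ has leading monomial $t^\alpha$, and $\delta_{ab}(G_\alpha)=\rho_{ab}(\alpha)$. The $G_\alpha$ form a basis. Removing leading terms one at a time and using (\ref{lead}), we see that the polynomials with $\delta_{ab}\le j$ are spanned by the $G_\alpha$ with $\rho_{ab}(\alpha)\le j$. The multiples of $s$ are spanned by the $G_\alpha$ with $\alpha$ not reduced.

(ii) A monomial in $\xi_1,\dots,\xi_p$ is described by a $p\times n$ matrix $A$ of exponents, with rows $I_1,\dots,I_p$ and columns $\alpha^1,\dots,\alpha^n$. We order these matrices lexicographically by columns, using (i), and call $A$ reduced if all its columns are. The products $G_A=\prod_iG_{\alpha^i}(\xi_{1i},\dots,\xi_{pi})$ form a basis, and $G_A$ has leading exponent $A$. By (i), the polynomials with $\delta_{ab}\le r$ are spanned by the $G_A$ with
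\begin{equation}\label{pair}
\sum_{i=1}^n\rho_{ab}(\alpha^i)=2\sum_{i=1}^n\min(A_{ai},A_{bi})+\#\{i:A_{ai}<A_{bi}\}\le r ,
\end{equation}
and ${\cal I}$ is spanned by the $G_A$ with $A$ not reduced.

Expand $\phi$ in this basis, and let $A$ be the largest reduced matrix which occurs. It exists because $\phi\notin{\cal I}$. It is also the smallest leading exponent of an element of $\phi+{\cal I}$, and this description does not involve $a$ and $b$. So this one reduced matrix $A$ satisfies (\ref{pair}) for {\it all} $a<b$. Since $\phi$ is homogeneous, $\deg\phi=\sum_a|I_a|$.

(iii) We claim that no entry of $A$ exceeds $h$. Let $\alpha$ be a column, with largest key $\kappa_a$ and second largest key $\kappa_b$. Since $\alpha$ is reduced, $\kappa_a-\kappa_b<p$. If $a<b$, this means $\alpha_b=\alpha_a$, and $\rho_{ab}(\alpha)=2\alpha_a$. If $a>b$, it means $\alpha_b=\alpha_a-1$, and $\rho_{ba}(\alpha)=2\alpha_a-1$. In both cases (\ref{pair}) gives $\alpha_a\le h$.

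(iv) Call a row $I_a$ {\it long} if $|I_a|>k$. For a long row, let $\Sigma_a$ be the set of multi-indices $J$ with $|J|=h$ and $J\le I_a$ componentwise.

These sets are disjoint. Indeed, if $\Sigma_a$ meets $\Sigma_b$ and $a<b$, then $\sum_i\min(A_{ai},A_{bi})\ge h$. For odd $r$ this contradicts (\ref{pair}). For even $r$, (\ref{pair}) forces $I_b\le I_a$ and $|I_b|=k$, so $I_b$ is not long.

Now write a long row as a non-decreasing word in the letters $1,\dots,n$. It has $|I_a|-h+1$ subwords of $h$ consecutive letters. By (iii) no letter occurs $h+1$ times, so the sum of the letters increases strictly from each subword to the next. The subwords therefore give distinct elements of $\Sigma_a$. There are $P$ multi-indices of length $h$, hence
$$
\sum_{I_a\ {\rm long}}(|I_a|-h+1)\le P .
$$
For odd $r$ we have $h=k+1$, and this gives $\deg\phi\le pk+P$. For even $r$ we have $h=k$, and it gives $\deg\phi\le pk+P-1$, which also holds if there is no long row. Both bounds equal $(p-1)k+W$. \qed

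\subsection{The Structure Theorem}

\begin{thm}\label{main}
Let $T$ be locally variational of order at most $r$. Then
\begin{equation}\label{form}
T_\sigma=\sum_{q=0}^{W}\ \sum_{I_1,\dots,I_q}{\cal T}^{I_1,\dots,I_q}_{\sigma,\nu_1,\dots,\nu_q}\;y^{\nu_1}_{I_1}\cdots y^{\nu_q}_{I_q},
\end{equation}
where the coefficients are smooth functions on $V^k$, and the inner sum is restricted by
$$
k<|I_a|\le r,\qquad\sum_{a=1}^q(|I_a|-k)\le W .
$$
\end{thm}

\pf Let $q\ge1$, and let $\phi$ be a non-zero homogeneous component of a $q$-th symbol of $T_\sigma$ at some point. Regard it as a polynomial in $p=q+1$ vectors, independent of the last one. Then $\phi\notin{\cal I}$. Lemma \ref{adm} gives $\delta_{ab}(\phi)\le r$ for $a,b\le q$. Moreover $\delta_{ap}(\phi)$ is the degree in $\xi_a$, which is at most $r$. So Lemma \ref{key} gives $\deg\phi\le qk+W$. This means that
$$
\partial^{I_1}_{\nu_1}\cdots\partial^{I_q}_{\nu_q}T_\sigma=0\qquad\hbox{whenever}\qquad\sum_a(|I_a|-k)>W .
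$$
Taylor's formula in the variables of order greater than $k$ now gives (\ref{form}). \qed

\begin{rem}\label{top}\rm
The determinants in the highest derivatives also come from the width. Suppose that $\phi$ has width at most $r$ and is homogeneous of degree $r$ in each vector. Then
$$
s^r\phi(\dots,\xi_a,\dots,\xi_b-s\xi_a,\dots)=\phi(\dots,s\xi_a,\dots,\xi_b-s\xi_a,\dots)
$$
has degree at most $r$ in $s$, so $\phi$ is invariant under $\xi_b\mapsto\xi_b-s\xi_a$. Hence $\phi=0$ if there are more than $n$ vectors, and $\phi$ is a multiple of $\det(\xi_1,\dots,\xi_n)^r$ if there are $n$.
\end{rem}

\subsection{Optimality}

\begin{thm}\label{sharp}
Consider locally variational systems of order at most $r$, and their degree in the derivatives of order greater than $k$.

(i) For all $n,m,r$, some such system is not polynomial in the derivatives of order $k$.

(ii) If $r$ is odd and $m\ge P+1$, the degree $W$ is attained.

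(iii) If $r=2$, or if $r$ is even and $n\le2$, the degree $W$ is attained for every $m$.

(iv) If $r$ is even and $m\ge2$, the degree $\binom{n+j-1}{j}$ is attained, where $j=\lfloor(k+1)/2\rfloor$. For fixed $n\ge3$, its ratio to $W$ tends to $2^{1-n}$ as $r\to\infty$.
\end{thm}

\pf The determinants used in (ii) and (iv) are of the kind introduced in \cite{Sa}. We note that an antisymmetric polynomial of bidegree $(l,l)$ in $\xi_1,\xi_2$ vanishes for $\xi_2=-\xi_1$, so its width is at most $2l-1$.

(i) Put $u=d_1^ky^1$ and $L=e^u$. Then $E_1(L)=(-d_1)^ke^u$ contains the term $e^u(-d_1u)^k$.

(ii) Let $\Delta=\det(y^\sigma_I)$, where $2\le\sigma\le P+1$ and $|I|=h$, and let $L=e^u\Delta$. A second symbol which involves $y^1$ has degree at most $k+h=r$. The others are antisymmetric of bidegree $(h,h)$. So $L$ is admissible, and its equations have order at most $r$. The expression $E_1(L)=(-d_1)^k(e^u\Delta)$ contains the term $e^u(-d_1u)^k\Delta$, of degree $k+P=W$.

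(iii) For $n=1$ we have $W=k$, and (i) applies. For even $r$ and any $n$, consider Olver's hyper-Jacobian $H_r=\det(\xi_1,\dots,\xi_n)^r[y,\dots,y]$ \cite{Ol}. In $E(yH_r)$, the contribution of the $a$-th factor of $H_r$ is obtained by replacing $\xi_a$ with $-S$. This leaves $\det^r$ unchanged, so
\begin{equation}\label{H}
E(yH_r)=(n+1)H_r .
\end{equation}
For $r=2$ the degree of $H_r$ is $n=W$.

For $n=2$ we have $W=2k$. In (\ref{even}) take $j=k$, all $\lambda_c=0$, and $F=\exp(X_1(d)\cdots X_k(d)y)$. Then $E(L)$ is the coefficient of $\epsilon_1\cdots\epsilon_k$ in $\prod_c(-d_2+\epsilon_cd_1^2)F$. When the derivatives of order greater than $k+1$ are set to zero, this last expression becomes
$$
e^{y_{(0,k)}}\prod_c\big(1+\epsilon_cy_{(2,k-1)}\big)\big(-y_{(0,k+1)}+\epsilon_cy_{(1,k)}^2\big).
$$
The coefficient is $e^{y_{(0,k)}}\big(y_{(1,k)}^2-y_{(2,k-1)}y_{(0,k+1)}\big)^k$, of degree $2k$.

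(iv) Fix $K$ with $|K|=k+1-2j$, and let $\Delta=\det(y^2_{I+J+K})_{|I|=|J|=j}$. This is not zero: substituting $y^2_M=\sum_a\zeta_a^M$, with as many generic vectors $\zeta_a$ as there are rows, gives $\det(\zeta_a^I)^2\prod_a\zeta_a^K$. By Laplace expansion, the second symbol of $\Delta$ is a combination of the polynomials
$$
\xi_1^K\xi_2^K\,(\xi_1^I\xi_2^{I'}-\xi_1^{I'}\xi_2^I)\,(\xi_1^J\xi_2^{J'}-\xi_1^{J'}\xi_2^J),
$$
whose width is at most $2|K|+2(2j-1)=r$. Since $k+1\le r$, the Lagrangian $y^1\Delta$ is admissible. Its first Euler-Lagrange expression is $\Delta$. \qed

\section{The General Expression for Two Independent Variables}

In this section $n=2$. We call $y^\sigma_I$ an {\it upper} variable if $|I|\ge h$. A polynomial $\phi(\xi_1,\dots,\xi_q)$ is {\it upper} if each of its monomials has degree at least $h$ in every $\xi_a$. We first find all upper polynomials of width at most $r$, and then attach admissible Lagrangians to them.

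\subsection{The Upper Symbols}

Write $\xi_a=(t_a,v_a)$ and $z_a=v_a/t_a$. Define $[ab]=t_av_b-t_bv_a$ and
$$
N(\lambda)=\sum_{a=1}^qt_a\prod_{b\ne a}(z_b-\lambda),\qquad R(\lambda)=t_1\cdots t_q\,N(\lambda)=\sum_{a=1}^qt_a^2\prod_{b\ne a}(v_b-\lambda t_b).
$$
The {\it basic polynomials} are
\begin{equation}\label{basic}
\Phi=\begin{cases}
\displaystyle\prod_{a=1}^q\chi_a(\xi_a)\prod_{c=1}^jR(\lambda_c),\quad l=k-j, & r\hbox{ even},\\[4mm]
\displaystyle\prod_{a<b}[ab]\prod_{a=1}^q\chi_a(\xi_a)\prod_{c=1}^jR(\lambda_c),\quad l=k+2-q-j,\quad & r\hbox{ odd}.
\end{cases}
\end{equation}
Here $q,j,l\ge0$, with $j=0$ if $q\le2$. The $\chi_a$ are monomials of degree $l$. Each $\lambda_c$ is an integer with $(c-1)q<\lambda_c\le cq$, so the $\lambda_c$ are distinct. For odd $r$ there are only finitely many basic polynomials.

\begin{lemma}\label{span}
Every upper polynomial $\phi$ of width at most $r$ is a linear combination of products $S^K\Phi$ with $\Phi$ basic. In particular $\phi=0$ if $r$ is odd and $q>k+2$.
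\end{lemma}

\pf The cases $q=0,1$ are clear, so let $q\ge2$. In steps (i)--(iii) we take $r=2k$, and we allow $k=0$. These steps amount to computing sections of symmetric powers of a tautological bundle on the projective line; see \cite{Sc} for the analogous problem on surfaces.

(i) The quotient $F=\phi/(t_1\cdots t_q)^k$ is a polynomial in the $t_a$ and $z_a$. Write $N(\lambda)=\sum_{i=0}^{q-1}N_i(-\lambda)^i$. Then $N_{q-1}=S_1$, $N_{q-2}=(\sum z_a)S_1-S_2$, and
\begin{equation}\label{inv}
t_a=N(z_a)\Big/\prod_{b\ne a}(z_b-z_a).
\end{equation}
So, for distinct $z_a$, we can use $w=(S_1,S_2,N_0,\dots,N_{q-3})$ as linear coordinates instead of the $t_a$. This gives
$$
F=\sum_{K,M}c_{KM}(z)\,S^KN_0^{M_0}\cdots N_{q-3}^{M_{q-3}},
$$
where the $c_{KM}$ are rational, with poles at most on the hyperplanes $z_a=z_b$.

(ii) We show that there are no poles. Fix distinct values for all the $z_c$ except $z_a$, and let $z_a\to z_b$. Keep $w$ fixed, and such that the limit of $N(\lambda)$ vanishes at none of the $z_c$. By (\ref{inv}), $t_c$ has a finite non-zero limit for $c\ne a,b$, while $t_a$ and $t_b$ have exact order $|z_a-z_b|^{-1}$. The vector $\xi_a+\xi_b=S-\sum_{c\ne a,b}\xi_c$ stays bounded. Since $\delta_{ab}(\phi)\le2k$, we get $\phi=O(|t_a|^{2k})$, so $F$ is bounded. This holds for an open set of values of $w$. Hence every $c_{KM}$ is bounded in this limit, and the $c_{KM}$ are polynomials.

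(iii) We show that $c_{KM}$ has degree at most $k-|M|$ in each $z_a$, say in $z_q$. Fix distinct $z_1,\dots,z_{q-1}$, let $z_q\to\infty$, and use the variables $t_1,\dots,t_{q-1},v_q$. When these are bounded, $\phi$ is bounded and $F=O(|z_q|^k)$, because $t_q^{i-k}v_q^{i'}=z_q^{k-i}v_q^{i+i'-k}$ and $i+i'\ge k$ in every monomial of $\phi$. The linear forms
$$
S_1,\quad S_2,\quad N_0/z_q,\ \dots,\ N_{q-3}/z_q
$$
converge to $N'_{q-2}$, $v_q+\sum_{a<q}t_az_a$, $N'_0,\dots,N'_{q-3}$, where $N'$ is formed with the first $q-1$ vectors. These limits are independent by (\ref{inv}). So fixed values of the displayed forms correspond to bounded variables, and therefore $c_{KM}z_q^{|M|}=O(|z_q|^k)$.

It follows that $c_{KM}=0$ unless $j=|M|\le k$, and that $(t_1\cdots t_q)^{k-j}c_{KM}$ is a polynomial, homogeneous of degree $k-j$ in each $\xi_a$. Each of the $j$ remaining factors $t_1\cdots t_qN_i$ is a linear combination of the values of $R$ at any $q$ distinct points. This proves the even case.

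(iv) Let $r=2k+1$. Substitute $\xi_a=s\eta$ and $\xi_b=s'\eta$ in $\phi$. The result is divisible by $(ss')^{k+1}$, but has degree at most $2k+1$ in $s$ for fixed $s+s'$. So it is zero, and the irreducible polynomial $[ab]$ divides $\phi$. The product $\prod_{a<b}[ab]$ is homogeneous of degree $q-1$ in each vector, and all its $\delta_{ab}$ equal $2q-3$. Put $k'=k+2-q$. The quotient of $\phi$ by this product has width at most $2k'$, and its monomials have degree at least $k'$ in each vector. It vanishes if $k'<0$. Otherwise the even case applies to it. \qed

\subsection{The Basic Lagrangians}

\begin{lemma}\label{lift}
For every basic polynomial $\Phi$ there are an algebra $\Lambda=\R\oplus\mathfrak n$, a linear form $\mu$ on it, and an admissible module $U\subset\Lambda[\xi]$ containing:

(a) upper polynomials $g_1,\dots,g_q$ with $\mu\big(g_1(\xi_1)\cdots g_q(\xi_q)\big)=\Phi$;

(b) polynomials $e_I$, $|I|<h$, such that $e_I-\xi^I$ is upper and has coefficients in $\mathfrak n$.
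\end{lemma}

\pf (i) For (b) it suffices to find $\tilde e_I\in U$ with $\tilde e_I\equiv\xi^I$ modulo $\mathfrak n$. The coefficients of the monomials $\xi^J$, $|J|<h$, in the $\tilde e_I$ then form a matrix congruent to the identity. Applying its inverse to the $\tilde e_I$ gives the $e_I$.

(ii) Let $r$ be even. Take $\Lambda$ as in (\ref{X}), let $U$ be generated by the $\xi^KX_C$ with $|K|\le k-j$, and let $\mu$ be the coefficient of $\epsilon_1\cdots\epsilon_j$. The coefficient of $\epsilon_c$ in $\prod_aX_c(\xi_a)$ is $R(\lambda_c)$, so $g_a=\chi_aX_1\cdots X_j$ satisfies (a). By Lagrange interpolation, the products of $i$ distinct forms $v-\lambda_ct$ span all forms of degree $i$ when $i<j$. Multiplying by the $\xi^K$ we obtain, modulo $\mathfrak n$, all polynomials of degree less than $k$. For $j=0$ the $\xi^K$ alone suffice. This gives (b).

(iii) Let $r$ be odd. Take for $\Lambda$ the even part of the Grassmann algebra with generators $\psi_0,\dots,\psi_{q+j-1}$, $\theta_1,\dots,\theta_j$, $\vartheta_1,\dots,\vartheta_q$. With $\xi=(t,tz)$, put
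$$
\psi(z)=\sum_i\psi_iz^i,\qquad\epsilon_c=\psi(\lambda_c)\theta_c,\qquad Z=\prod_{c=1}^j\Big(1+\frac{t\,\epsilon_c}{z-\lambda_c}\Big).
$$
For $a=1,\dots,q$, and for real polynomials $f(z)$ of degree at most $k$, define
\begin{equation}\label{gens}
g_a=t^{k+1}Z\,\psi(z)\vartheta_a\,\chi_a(1,z),\qquad
e^f=t^kZ\Big(f(z)-t\,\psi(z)\sum_{c=1}^j\frac{f(\lambda_c)\theta_c}{z-\lambda_c}\Big).
\end{equation}

We check that these are polynomials in $\xi$. We have $\epsilon_c\theta_c=0$, and $\epsilon_c\psi(z)$ vanishes at $z=\lambda_c$. So $g_a$ has no pole there, and the only possibly singular part of $e^f$ is a regular multiple of
$$
\frac{\epsilon_cf(z)-\psi(z)\theta_cf(\lambda_c)}{z-\lambda_c},
$$
which is also regular. Thus (\ref{gens}) are polynomials in $t$ and $z$. The coefficient of $t^k$ is $0$ or $f$. The coefficients of the higher powers of $t$ are $O(|z|^{k+1})$ at infinity, because $q+j-1+l=k+1$. Hence (\ref{gens}) are polynomials in $t$ and $v=tz$, and the $g_a$ are upper.

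(iv) Let $U$ be generated by the polynomials (\ref{gens}) and all their partial derivatives with respect to $\xi$. Modulo $\mathfrak n$, the $e^f$ give all forms of degree $k$, and their derivatives give those of lower degree. This proves (b).

Differentiation does not increase the width, so admissibility need only be checked on (\ref{gens}). Put $\xi_1=\zeta+s\eta$ and $\xi_2=\zeta-s\eta$, with $\eta$ generic, and let $s\to\infty$. Then $t_1,t_2=O(s)$, the sum $t_1+t_2$ is constant, and $z_1,z_2$ approach a common limit different from all $\lambda_c$, with $z_1-z_2=O(1/s)$. Consequently
$$
Z(\xi_1)Z(\xi_2)=\prod_c\Big(1+\epsilon_c\Big(\frac{t_1}{z_1-\lambda_c}+\frac{t_2}{z_2-\lambda_c}\Big)\Big)=O(1),\qquad\psi(z_1)\psi(z_2)=O(1/s).
$$
Each polynomial (\ref{gens}) has the form $t^kZ\,(f(z)+t\psi(z)b(z))$, with $b$ bounded in this limit. So the product of two of them, taken at $\xi_1$ and $\xi_2$, is $O(s^{2k+1})$. Thus $U$ is admissible.

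(v) Consider the coefficient of the product of all the Grassmann generators in $\prod_ag_a(\xi_a)$. The factors $\psi(z_a)$ and $\psi(\lambda_c)$ contribute the Vandermonde determinant of $z_1,\dots,z_q,\lambda_1,\dots,\lambda_j$. Up to a non-zero constant, the coefficient is therefore
$$
\prod_at_a^{k+1}\chi_a(1,z_a)\ \prod_{a<b}(z_b-z_a)\ \prod_c\Big(\prod_a(z_a-\lambda_c)\sum_a\frac{t_a}{z_a-\lambda_c}\Big).
$$
This equals $\Phi$, since $k+1=l+(q-1)+j$. A suitable multiple of the top coefficient serves as $\mu$ in (a). \qed

We call a collection $\beta=(\Phi,\sigma_1,\dots,\sigma_q)$, with $\Phi$ basic, a {\it type}. For a smooth function $F(x,y^\sigma_I)$ on $V^{h-1}$, we use the data just constructed to define
\begin{equation}\label{Lbeta}
{\cal L}_\beta[F]=\mu\Big(F\big(x,\,e_I(d)y^\sigma\big)\prod_{a=1}^qg_a(d)y^{\sigma_a}\Big).
\end{equation}
This is a linear differential expression in $F$, and it is admissible by Lemma \ref{chain}. It is a polynomial in the upper variables. By (a) and (b),
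\begin{equation}\label{low}
{\cal L}_\beta[F]=F\cdot\Phi[y^{\sigma_1},\dots,y^{\sigma_q}]+\hbox{terms of degree $>q$ in the upper variables}.
\end{equation}
For even $r$ it is a special case of (\ref{even}).

\subsection{The Classification Theorem}

\begin{thm}\label{class}
Let $n=2$, and let $m$ be arbitrary.

(a) Let $r=2k+1$. Then $T$ is locally variational of order at most $r$ {\rm iff}
$$
T_\sigma=E_\sigma\Big(\sum_\beta{\cal L}_\beta[F_\beta]\Big),
$$
where $\beta$ runs over the finite set of types and the $F_\beta$ are arbitrary smooth functions on $V^k$. For $m=1$ this formula gives exactly the locally variational equations of order at most $2k$.

(b) Let $r=2k$. Then $T$ is locally variational of order at most $r$ {\rm iff} it is a limit, in $C^\infty(V^r)$, of Euler-Lagrange expressions of finite sums of Lagrangians (\ref{even}). If $T$ is polynomial in all the $y^\sigma_I$, no limit is needed.
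\end{thm}

\pf (i) The conditions are sufficient by Lemmas \ref{adm} and \ref{chain}. In (b) we also use that (\ref{HS}) is preserved by limits.

(ii) For the converse we describe a reduction. Let $L$ be admissible and polynomial in the upper variables. Write $L=L_q+L_{q+1}+\cdots$ according to the degree in these variables. At points where they vanish, the $q$-th symbols of $L$ are
$$
\phi_{\sigma_1,\dots,\sigma_q}=\sum_{|I_1|,\dots,|I_q|\ge h}\xi_1^{I_1}\cdots\xi_q^{I_q}\,\partial^{I_1}_{\sigma_1}\cdots\partial^{I_q}_{\sigma_q}L_q .
$$
They are upper and have width at most $r$. By Euler's identity, $q!\,L_q=\sum\phi_{\sigma_1,\dots,\sigma_q}[y^{\sigma_1},\dots,y^{\sigma_q}]$.

Let $D$ be the largest degree of these symbols. By Lemma \ref{span}, their components of degree $D$ can be expanded in a fixed finite independent family of products $S^K\Phi$. The corresponding part of $L_q$ is then a finite sum of terms
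$$
F\cdot d^K\big(\Phi[y^{\sigma_1},\dots,y^{\sigma_q}]\big),\qquad F\in C^\infty(V^{h-1}).
$$
The operators $d_i$ never lower the degree in the upper variables. So, by (\ref{low}) and the Leibniz rule, such a term differs from $d^K{\cal L}_\beta[F]$ only by terms of degree greater than $q$, and by terms of degree $q$ with smaller $D$. Subtracting the admissible functions $d^K{\cal L}_\beta[F]$ from $L$ therefore lowers $D$. After finitely many steps $L_q$ is removed, and we pass to $q+1$. The subtracted terms with $K\ne0$ do not contribute to the Euler-Lagrange expressions.

(iii) Let $r$ be odd. The Lagrangian (\ref{Tonti}) is admissible by Lemma \ref{adm}, and polynomial in the upper variables by Theorem \ref{main}. Apply (ii). Once $q>k+2$, Lemma \ref{span} shows that the remainder is zero. Collecting the terms of each type gives the formula in (a). If $m=1$, the terms of degree $r$ in (\ref{HS}) give $\partial^IT=-\partial^IT$ for $|I|=r$. So $T$ has order at most $2k$.

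(iv) Let $r$ be even, and let $L$ be admissible and polynomial in all the $y^\sigma_I$. Its homogeneous components in these variables are admissible, so we may assume that $L$ is homogeneous, of degree $p$. The functions $F$ in (ii) are then homogeneous polynomials of degree $p-q$, and each remainder is homogeneous of degree $p$. The remainder vanishes once $q>p$. Applied to (\ref{Tonti}), this proves the last assertion of (b).

(v) For general $T$ we use Malgrange's approximation theorem \cite[Sect.~7.6]{Ho}. It states that, on a convex open set, every smooth solution of a homogeneous linear system with constant coefficients is a $C^\infty$ limit of sums of exponential-polynomial solutions. Admissibility is such a system on the convex set $V^r$. It has real coefficients and contains only second derivatives. Hence the real parts of the Taylor polynomials of an entire solution are again solutions. So (\ref{Tonti}) is a limit of admissible polynomials, to which (iv) applies. \qed

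\begin{rem}\rm
For $r=3$ only $j=0$ and $q\le3$ occur, and one can take $e_I=\xi^I$. So the general locally variational system of third order in two variables comes from a combination, with arbitrary coefficients of first order, of
$$
1,\qquad y^\sigma_I\ \ (|I|=2),\qquad d_1y^\sigma_I\,d_2y^\nu_J-d_2y^\sigma_I\,d_1y^\nu_J\ \ (|I|=|J|=1),\qquad\det(y^{\sigma_a}_I)_{a\le3,\,|I|=2}.
$$
\end{rem}

\section{An Obstruction in Higher Dimensions}

One might expect an analogue of Theorem \ref{class}(a) for every $n$. It already fails for $m=1$ and $k=2$. Put $D_l(\eta)=\sum_{|I|=l}\eta^I\partial^I$, and write $D_2(\eta)=\sum\eta_i\eta_j\partial^{ij}$ with $\partial^{ij}=\partial^{ji}$. If $T$ is a locally variational scalar equation of order at most four, then Lemma \ref{adm} and Remark \ref{top} give
\begin{equation}\label{A}
D_4(\xi_1)\cdots D_4(\xi_n)\,T=A\,\det(\xi_1,\dots,\xi_n)^4
\end{equation}
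for some function $A$. The part of $T$ of degree $n$ in the fourth derivatives is $AH_4/n!$.

\begin{thm}\label{obst}
Let $m=1$ and $n\ge11$. For every locally variational equation of order at most four,
\begin{equation}\label{cayley}
\det(\partial^{ij})\,A=0 .
\end{equation}
Consequently, the set of these equations is not the range of any linear differential operator acting on finitely many arbitrary smooth functions on $V^2$.
\end{thm}

\pf (i) The component of degree six of the second symbol of $T$ has width at most four, so it vanishes for $\xi_2=-\xi_1$. This says that $2D_2(\eta)D_4(\eta)T=D_3(\eta)^2T$. All these operators commute, so (\ref{A}) gives
\begin{equation}\label{id}
2^n\det(\xi_1,\dots,\xi_n)^4\prod_{a=1}^nD_2(\xi_a)\,A=\prod_{a=1}^nD_3(\xi_a)^2\,T .
\end{equation}
We apply $\Omega^6$ to both sides, where $\Omega=\det(\partial/\partial\xi_{ai})$. The identities used below are polynomial in the coefficients of the forms involved, so they remain valid when these coefficients are commuting operators.

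(ii) Let $Q$ be a form of degree six, with symmetric coefficients $Q^{i_1\dots i_6}$. Then $\Omega^6\prod_aQ(\xi_a)$ is a constant multiple of
$$
\sum_{\pi_1,\dots,\pi_6}{\rm sgn}(\pi_1\cdots\pi_6)\prod_{a=1}^nQ^{\pi_1(a)\dots\pi_6(a)},
$$
where the $\pi_c$ are permutations of $1,\dots,n$. Up to sign, this is the top coefficient of $\tilde Q^n$, where $\tilde Q=\sum Q^{i_1\dots i_6}\theta_{1i_1}\cdots\theta_{6i_6}$ in the Grassmann algebra with $6n$ generators $\theta_{ci}$.

Suppose that $Q$ is the square of a cubic form. Then $\tilde Q$ is a sum of ten terms, one for each splitting of $\{1,\dots,6\}$ into two triples. Each term is a product of two odd elements. The terms thus commute and have square zero, so $\tilde Q^{11}=0$. As $n\ge11$, the operator $\Omega^6$ annihilates the right hand side of (\ref{id}).

(iii) On forms of equal degree in the $\xi_{ai}$, the pairing $\langle G,G'\rangle=G(\partial/\partial\xi)G'$ is symmetric. We use Cayley's identity $\Omega\det^s=s(s+1)\cdots(s+n-1)\det^{s-1}$ (see \cite{CSS}). Let $f(\eta)=\sum f^{ij}\eta_i\eta_j$ with $f^{ij}$ symmetric, and let $G=\prod_af(\xi_a)$. Then
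$$
\Omega^6({\det}^4G)=\langle\Omega^4{\det}^6,G\rangle=c\,\langle{\det}^2,G\rangle=c\,2^nn!\det(f^{ij}),
$$
with $c>0$. So $\Omega^6$ maps the left hand side of (\ref{id}) to a non-zero multiple of $\det(\partial^{ij})A$. This proves (\ref{cayley}).

(iv) Suppose that an operator as in the statement exists. The restriction of $A$ to $y_I=0$, $|I|>2$, is then a linear differential expression in the arbitrary functions, and it satisfies (\ref{cayley}) on $V^2$. If the functions have compact support, so does this restriction, and the Fourier transform shows that it vanishes. Differential operators are local, so it vanishes for all choices of the functions. But $T=H_4$ is variational by (\ref{H}) and has $A=n!$, a contradiction. \qed

\section{Conclusions}

The polynomial structure of a locally variational system extends from the derivatives of order $r$ to all those of order greater than $r/2$, and no further. With the number of fields unrestricted, the largest possible degree is exactly $W$ when $r$ is odd, when $r=2$, and when $n\le2$. For even $r\ge4$ and $n\ge3$ we have not found the exact value. Theorems \ref{main} and \ref{sharp} determine it, for fixed $n$ and large $r$, only up to a factor $2^{n-1}+o(1)$.

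Theorem \ref{class} gives the general expression for two independent variables. For $n\ge3$ we do not obtain one. By Theorem \ref{obst}, for $n\ge11$ it cannot in general be a linear differential expression in finitely many arbitrary functions on $V^k$. We do not know whether Theorem \ref{class}(a) has an analogue for $3\le n\le10$.

\end{document}
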